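# Discrete Exponential Systems and Kac–Moody Algebras: Integrability for All Finite and Affine Cartan Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exponential systems on a quadrilateral graph are studied for an arbitrary generalized Cartan matrix. One Lax pair, written in the Chevalley generators, is given for all of them. For every affine matrix, including the twisted and exceptional ones, infinite series of nontrivial local conservation laws and of commuting higher symmetries are constructed in both directions. The system is shown to be Darboux integrable exactly when the matrix is of finite type. This proves the integrability conjecture of Garifullin, Habibullin and Yangubaeva. For indefinite matrices all polynomial conservation laws are shown to be trivial.

*Mathematics Subject Classification:* 37K10, 39A36, 17B67

## 1. Introduction

The subject of this article is the quad system

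$$t^i\,t^i_{1,1}-t^i_{1,0}\,t^i_{0,1}=b_i\prod_{j<i}(t^j_{1,0})^{-a_{ij}}\prod_{j>i}(t^j_{0,1})^{-a_{ij}},\qquad 1\le i\le N.\tag{1.1}$$

The unknowns $t^i$ depend on integers $n,m$, lower indices denote shifts, and the $b_i$ are nonzero constants. The matrix $A=(a_{ij})$ is an indecomposable generalized Cartan matrix with its nodes numbered in any order. The continuum limit of (1.1) is the Toda lattice $v^i_{xy}=\exp\sum_ja_{ij}v^j$. That lattice is Darboux integrable for $A$ of finite type [14] and belongs to a Drinfeld–Sokolov hierarchy for affine $A$ [2].

Garifullin, Habibullin and Yangubaeva [8] introduced (1.1) and conjectured that it inherits both properties. They found integrals and symmetries in small ranks, and Lax pairs for $A_N$, $B_N$, $C_N$, $A_1^{(1)}$ and $D_N^{(2)}$. Smirnov proved Darboux integrability for two classical series [15], and later settled the semi-discrete problem for all simple Lie algebras [16].

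In the affine case the strongest results known to us are due to Habibullin and Khakimova. They derived Lax pairs for $A^{(1)}_{N-1}$ [10] and $D^{(2)}_N$ [11] from the Hirota–Miwa equation. For the first series they gave higher symmetries and, in small ranks, conservation laws and recursion operators. For the second they obtained generating functions of conservation laws and one higher symmetry when $N=3$. As noted in [10], these Lax pairs are not expressed through a basis of the Lie algebra, which has obstructed the passage to other algebras. Here all matrices $A$ are treated at once.

We first fix the terminology. System (1.1) can be solved uniquely and rationally for the values at any one vertex of the square. Hence the shifts $D_n,D_m$ are commuting automorphisms of the field $\mathcal F$ of rational functions of the dynamical variables $t^i_{s,0},t^i_{0,s}$, $s\in\mathbb Z$. Put

$$r^i=\frac{t^i_{1,0}}{t^i},\qquad \bar r^i=\frac{t^i_{0,1}}{t^i},\qquad \mu^i=-\frac{b_i}{t^it^i_{0,1}}\prod_{j<i}(t^j)^{-a_{ij}}\prod_{j>i}(t^j_{0,1})^{-a_{ij}},\tag{1.2}$$

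and let $\mathcal P$ be the ring of Laurent polynomials in the $r^i_{s,0}$.

An *$m$-integral* is an element of $\mathcal F$ fixed by $D_m$. The system is *Darboux integrable* if in each direction it has $N$ integrals whose Jacobi matrix with respect to their highest shifts is nondegenerate [16]. A *conservation law* is an identity $(D_m-1)\rho=(D_n-1)\sigma$. It is *trivial* if $\rho\in\mathbb C+(D_n-1)\mathcal F$, and *polynomial* if $\rho\in\mathcal P$ and $\sigma\in\mathcal P[\mu^1,\dots,\mu^N]$. The definitions for the other direction are symmetric.

For affine $A$ choose positive integers $\kappa_j$ with $\sum_ja_{ij}\kappa_j=0$. Let $\mathcal F_0\subset\mathcal F$ consist of the invariants of the scaling $t^i\mapsto\varepsilon^{\kappa_i}t^i$. It contains the functions (1.2). A *local symmetry* is a derivation of $\mathcal F_0$ commuting with $D_n$ and $D_m$. Thus, as in [11], locality refers to the potential variables.

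**Theorem.**

**(a)** *For every $A$, system (1.1) has the Lax pair (2.3).*

**(b)** *If $A$ is of finite type, the system is Darboux integrable. Otherwise it has no nonconstant integrals.*

**(c)** *If $A$ is affine, then in each direction the system has an infinite sequence of polynomial conservation laws, linearly independent modulo trivial ones, and an infinite sequence of local symmetries. The order of the $k$-th symmetry grows at least linearly in $k$. All symmetries of the two sequences commute.*

**(d)** *If $A$ is indefinite, every polynomial conservation law is trivial.*

Several of our tools come from elsewhere. For finite type, the operator $L$ below is the Miura form of the difference Drinfeld–Sokolov operator [13, 6], and gauge transformations by the factors of $M$ appear in [6]. The integrals in §3 are generalized minors [4]. The vector fields in §3 are versions of the screening operators [7, 19], used in the spirit of [3]. Related finite-dimensional integrable maps are studied in [18]. The overall scheme of §§4–5 is that of [2].

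The Lax pair is derived in §2, and integrals are treated in §3. In §4 we diagonalize the Lax pair and obtain the conservation laws. In §5 we construct the symmetries and prove nontriviality. Indefinite matrices are considered in §6.

## 2. The Lax pair for an arbitrary Cartan matrix

Let $\mathfrak g$ be the derived Kac–Moody algebra with generators $e_i,f_i,h_i$, where

$$[h_j,e_i]=a_{ij}e_i,\qquad [h_j,f_i]=-a_{ij}f_i,\qquad [e_i,f_j]=\delta_{ij}h_i .$$

In the conventions of [12] it belongs to the transposed matrix. It is graded by the root lattice, with simple roots $\alpha_i$, $\alpha_i(h_j)=a_{ij}$, and simple reflections $s_i$. We allow series with infinitely many components of negative height.

Write $X=X_++X_-$, where $X_+$ collects the heights $\ge0$, and let $\omega_i(X)$ be the coefficient of $h_i$ in $X$. The series with $X_+=0$ form a subalgebra $\mathfrak n$, with group $U=\exp\mathfrak n$. The adjoint action of a group element $g$ is written $gX$.

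Each triple $e_i,h_i,f_i$ defines an action $\varphi_i$ of $SL_2$. Put

$$L_i(z)=\varphi_i\begin{pmatrix}z&1\\0&z^{-1}\end{pmatrix},\qquad y_i(\mu)=\varphi_i\begin{pmatrix}1&0\\ \mu&1\end{pmatrix},\qquad \dot s_i=\varphi_i\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$

Multiplication of $2\times2$ matrices gives

$$L_i(z-\mu)\,y_i(\mu)=y_i\Big(\frac{\mu}{z(z-\mu)}\Big)L_i(z),\qquad L_i(z)=y_i(z^{-1})\,\dot s_i\,y_i(z).\tag{2.1}$$

Since $[e_j,f_i]=0$ for $j\ne i$, we also have

$$L_j(z)\,y_i(\mu)=y_i(\mu z^{-a_{ij}})\,L_j(z),\qquad j\ne i.\tag{2.2}$$

### 2.1. The linear problem

Consider the equations

$$\Phi_{1,0}=L\Phi,\quad \Phi_{0,1}=M\Phi,\qquad L=L_N(r^N)\cdots L_1(r^1),\quad M=y_1(\mu^1)\cdots y_N(\mu^N).\tag{2.3}$$

Of the two relations

$$r^i_{0,1}=r^i-\mu^i\prod_{j<i}(r^j)^{-a_{ij}},\qquad \mu^i_{1,0}=\frac{\mu^i}{r^ir^i_{0,1}}\prod_{j<i}(r^j)^{-a_{ij}}\prod_{j>i}(r^j_{0,1})^{-a_{ij}},\tag{2.4}$$

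the first is (1.1) divided by $t^it^i_{0,1}$, and the second follows from (1.2).

In the product $L_{0,1}M$ move $y_1,\dots,y_N$ to the left, in this order. When the turn of $y_i$ comes, the factors with $j<i$ have already become $L_j(r^j)$. After passing them, $y_i$ has the argument $r^i-r^i_{0,1}$. By (2.1) it then converts $L_i(r^i_{0,1})$ into $L_i(r^i)$. After the remaining factors its argument is $\mu^i_{1,0}$. Therefore (1.1) implies

$$L_{0,1}M=M_{1,0}L.\tag{2.5}$$

Conversely, (2.5) determines $t_{1,1}$. Suppose it holds for $t_{1,1}$ and for $t'_{1,1}$, with the other three vertices the same. Then $L'_{0,1}L_{0,1}^{-1}=M'_{1,0}M_{1,0}^{-1}$. Apply both sides to $h_i$. The coefficient of $f_i$ is zero on the left and $2(\mu'^{\,i}_{1,0}-\mu^i_{1,0})$ on the right. By (1.2) the $\mu^i_{1,0}$ determine $t^N_{1,1},\dots,t^1_{1,1}$ successively, so $t'_{1,1}=t_{1,1}$. This proves (a).

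For affine $A$, an evaluation representation turns (2.3) into a matrix Lax pair with a spectral parameter. To see the continuum limit, put $t^i=e^{-v^i(n\varepsilon,m\varepsilon)}$ and $b_i=-\varepsilon^2$, and rescale $e_i\mapsto\varepsilon e_i$, $f_i\mapsto f_i/\varepsilon$. Then

$$L=1+\varepsilon\sum_i(e_i-v^i_xh_i)+O(\varepsilon^2),\qquad M=1+\varepsilon\sum_ie^{\sum_ja_{ij}v^j}f_i+O(\varepsilon^2),$$

which gives the usual Lax pair of the Toda lattice.

### 2.2. The mirror symmetry

System (1.1) is unchanged if we exchange $n$ and $m$ and reverse the order of the nodes. We mark mirror images by a bar, so that $\bar L=L_1(\bar r^1)\cdots L_N(\bar r^N)$.

Let $\theta$ be the involution $e_i\mapsto-b_if_i$, $f_i\mapsto-e_i/b_i$, $h_i\mapsto-h_i$, and put $\Gamma=\prod_j(t^j)^{h_j}\,\theta$. Then

$$M=\Gamma_{0,1}\bar L\,\Gamma^{-1},\qquad L=\Gamma_{1,0}\bar M\,\Gamma^{-1}.\tag{2.6}$$

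Indeed, with $g_i=\prod_{j\le i}(t^j)^{h_j}\prod_{j>i}(t^j_{0,1})^{h_j}$ we have

$$g_{i-1}^{-1}\,y_i(\mu^i)\,g_i=\varphi_i\begin{pmatrix}1/\bar r^i&0\\-b_i&\bar r^i\end{pmatrix}=\theta L_i(\bar r^i)\theta^{-1}.$$

The product over $i$ gives the first equality. The second is its mirror image, because $\Gamma^2=1$.

### 2.3. Auxiliary formulas

If the word $w=s_{i_p}\cdots s_{i_1}$ is reduced and $\dot w=\dot s_{i_p}\cdots\dot s_{i_1}$, then

$$L_{i_p}(z_p)\cdots L_{i_1}(z_1)\in U\dot wU,\tag{2.7}$$

with coefficients that are Laurent polynomials in the $z$'s. To see this, write an element of $U$ as $u'y_i(\mu)$, where $\log u'$ has no $f_i$ term. Then $\dot s_iu'\dot s_i^{-1}\in U$. If $w^{-1}\alpha_i>0$, then also $\dot w^{-1}y_i(\mu)\dot w\in U$, and so $\dot s_iU\dot w\subset U\dot s_i\dot wU$. Now (2.7) follows from (2.1) by induction.

Next, let $q$ be the coefficient of $f_i$ in $X$. The action $\varphi_i$ preserves the span of the positive root spaces other than $\mathbb Ce_i$, and that of the negative ones other than $\mathbb Cf_i$. A computation in $\mathfrak{sl}_2$ therefore gives

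$$\begin{aligned}(L_i(z)X)_+-L_i(z)X_+&=q\,(z^{-1}h_i-e_i)=q\,\partial_zL_i\,L_i^{-1},\\ (y_i(\mu)X)_+-y_i(\mu)X_+&=-\frac\mu2\sum_ja_{ij}\big(\omega_j(X)+\omega_j(y_i(\mu)X)\big)f_i.\end{aligned}\tag{2.8}$$

Neither factor changes $\omega_j$ for $j\ne i$, and $L_i(z)$ adds $q/z$ to $\omega_i$.

Consider the variation

$$\partial\log t^i=\omega_i(X),\qquad \partial\log t^i_{1,0}=\omega_i(LX),\qquad \partial\log t^i_{0,1}=\omega_i(MX).$$

Then $\partial r^i$ is the coefficient of $f_i$ in $L_{i-1}\cdots L_1X$. By (1.2), $\partial\mu^i\,f_i$ is the second expression in (2.8) evaluated on $y_{i+1}\cdots y_NX$. Summing over the factors, we obtain

$$\partial L\,L^{-1}=(LX)_+-LX_+,\qquad \partial M\,M^{-1}=(MX)_+-MX_+.\tag{2.9}$$

We shall also use the standard identities

$$[X_\pm,Y]_\pm-[Y_\pm,X]_\pm-[X_\pm,Y_\pm]=[X,Y]_\pm.\tag{2.10}$$

## 3. Integrals of the quad systems

By the mirror symmetry it suffices to study $m$-integrals.

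### 3.1. Matrices of finite type

Let $V$ be the $i$-th fundamental module, $v$ its lowest weight vector, and $v^*$ the coordinate along its highest weight vector. Put

$$W^{i,k}=v^*\big(L_{k-1,0}\cdots L_{1,0}L\,v\big).\tag{3.1}$$

By (2.5), $D_m$ multiplies the product by $M_{k,0}$ on the left and by $M^{-1}$ on the right. Since $f_jv=0$ and $v^*f_j=0$, every $W^{i,k}$ is an $m$-integral.

These integrals do not all vanish. Let $V'$ be the smallest subspace that contains $v$ and is invariant under $L$ for all values of $r$. It is invariant under $L^{-1}$, hence under $\partial_{r^N}L\,L^{-1}=h_N/r^N-e_N$, and hence under $h_N$, $e_N$ and $L_{N-1}\cdots L_1$. Repeating the argument shows that it is invariant under all $e_j$. So $V'=V$, and $W^{i,k_i}\ne0$ for some $k_i$.

We have $v^*L_j(z)=v^*$ for $j\ne i$ and $v^*L_i(z)=zv^*+v^*e_i$. Consequently

$$W^{i,k+1}=r^i_{k,0}\,W^{i,k}+\big(\text{terms free of } r^j_{k,0},\ j\ge i\big).$$

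The Jacobi matrix of the $N$ integrals $W^{i,k_i+1}$ with respect to their highest shifts is thus triangular with nonzero diagonal. The system is Darboux integrable.

### 3.2. Other matrices

Now the Weyl group is infinite. We use Speyer's theorem [17]: in an infinite irreducible Coxeter group, the word $(s_N\cdots s_1)^k$ is reduced for every $k$.

For $s\ge0$ put $z_{sN+i}=r^i_{s,0}$ and $i_{sN+i}=i$, and let $\mathcal L_p=L_{i_p}(z_p)\cdots L_{i_1}(z_1)$. For a constant $X\in\mathfrak n$ define a vector field $F_X$ by letting $F_Xz_p$ be the coefficient of $f_{i_p}$ in $\mathcal L_{p-1}X$. By (2.8), it is characterized by

$$(F_X\mathcal L_p)\mathcal L_p^{-1}=(\mathcal L_pX)_+\quad\text{for all }p.$$

Applying (2.10) to $\mathcal L_pX$ and $\mathcal L_pY$ gives $[F_X,F_Y]=F_{[X,Y]}$.

At a given point, the kernel of $X\mapsto(F_Xz_1,\dots,F_Xz_p)$ lies in $\mathfrak n\cap\mathcal L_p^{-1}\mathfrak n$. By (2.7) and Speyer's theorem this subspace has codimension $p$ in $\mathfrak n$, so the map is onto. It involves only finitely many components of $X$. Hence *a function of $z_1,\dots,z_p$ annihilated by all $F_i=F_{f_i}$ is constant.*

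Let $W$ be an $m$-integral. If $s>0$ were the largest index such that $W$ depends on $t_{0,s}$, then $D_mW$ would depend on $t_{0,s+1}$. Negative $s$ are excluded in the same way by $D_m^{-1}$. After a shift in $n$ we may therefore write $W=W(t,z_1,\dots,z_p)$.

By (2.1) and (2.2), the relations $\mathcal L_p(z')y_i(\mu)=y_i(\mu_p)\mathcal L_p(z)$, $p\ge1$, determine $z'$ and the $\mu_p$ from $z$ and $\mu$. They define a one-parameter group of birational maps $z'=Y_i(\mu)z$, whose generator is $-F_i$. The computation in §2.1 says that

$$W\big(t_{0,1},\,Y_1(\mu^1)\cdots Y_N(\mu^N)z\big)=W(t,z).$$

Among the $\mu^i$, only $\mu^1$ involves $t^1_{0,1}$. Differentiating with respect to $\log t^1_{0,1}$, we find that $t^1\partial W/\partial t^1+\mu^1F_1W$ vanishes at the point $(t_{0,1},D_mz)$. The variables $t_{0,1}$, $D_mz$, $\mu$ are independent, so $\partial W/\partial t^1=F_1W=0$. We may now delete $Y_1$ and repeat the argument with $t^2_{0,1}$, and so on. Thus $W$ is constant, which completes the proof of (b).

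## 4. Formal diagonalization of the Lax pair and local conservation laws

In this section and the next, $A$ is affine. We use the following facts from [12, Chapters 2, 6–8].

The centre of $\mathfrak g$ is spanned by $K=\sum\kappa_ih_i$, and we write $\equiv$ for equality modulo $K$. The quotient $\mathfrak g/\mathbb CK$ is a loop algebra, possibly twisted. Let $\lambda$ be multiplication by the loop variable raised to the order of the twist. It commutes with the adjoint action and shifts degrees by an imaginary root $\delta=\sum d_i\alpha_i$, whose height we call $\ell$.

There is an invariant symmetric form with radical $\mathbb CK$ such that $(e_i,f_i)=\epsilon_i=d_i/\kappa_i$ and $(h_i,h_j)=\epsilon_ia_{ij}$. It satisfies

$$[X,Y]=k(X,Y)K\qquad\text{if }\deg X=k\delta=-\deg Y.\tag{4.1}$$

### 4.1. The block structure

Put $c=s_N\cdots s_1$ and $\beta_i=s_1\cdots s_{i-1}\alpha_i$. The $\beta_i$ are exactly the positive roots that $c$ makes negative. Expanding the reflections gives

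$$\alpha_i=\beta_i+\sum_{j<i}a_{ij}\beta_j,\qquad c^{-1}\alpha=\alpha-\sum_j\alpha(h_j)\beta_j,\qquad \dot ch=h-\sum_j\beta_j(h)h_j .$$

So a linear function on the root lattice is $c$-invariant exactly when its values on the $\beta_j$ are proportional to $\kappa_j$. The function $\beta_j\mapsto\kappa_j$ is, up to a factor, the defect of [1]. Since the matrix $d_ia_{ij}\kappa_j$ is symmetric, its value on $\delta$ is $\frac12\sum_{i,j}d_ia_{ij}\kappa_j=0$. Hence the span of the $h_i$ contains an element $\nu$ with

$$\alpha_i(\nu)=\kappa_i+\sum_{j<i}a_{ij}\kappa_j,\qquad \beta_i(\nu)=\kappa_i,\qquad \dot c\nu=\nu-K.\tag{4.2}$$

In [10, 11], where $\kappa_i=1$, the first term of (1.1) carries a constant factor $a$. The substitution $t^i\mapsto a^{-\kappa_inm-\omega_i(\nu)(n-m)}t^i$ removes a factor $a^{\kappa_i}$ and only changes the constants $b_i$. Those systems are therefore included here.

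Modulo $\delta$, the element $c$ preserves a lattice with a positive definite form, so it has finite order $\eta$ there. Thus $c^\eta\alpha-\alpha$ equals $\delta$ times a $c$-invariant linear function of $\alpha$. By Speyer's theorem $c$ has infinite order, and so

$$c^\eta\alpha=\alpha+\tau\,\alpha(\nu)\,\delta,\qquad \tau\ne0.\tag{4.3}$$

Split $\mathfrak n=\mathfrak n^+\oplus\mathfrak n^0\oplus\mathfrak n^-$ according to the sign of the eigenvalue of $\operatorname{ad}\nu$, and let $U^+,U^0,U^-$ be the corresponding groups. The group $U^0$ plays the role of the block-diagonal matrices.

The negative roots made positive by $c$ are the $-\beta_i$, which belong to $\mathfrak n^-$. Those made positive by $c^{-1}$ are the $c\beta_i$, which belong to $\mathfrak n^+$. Hence

$$\dot c\,\mathfrak n^+\subset\mathfrak n^+,\qquad \dot c\,\mathfrak n^0=\mathfrak n^0,\qquad \dot c^{-1}\mathfrak n^-\subset\mathfrak n^-.$$

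This forces $\tau<0$. The subgroups $U_j^\pm=\dot c^{\pm j}U^\pm\dot c^{\mp j}$ therefore decrease with $j$, and the heights occurring in them tend to $-\infty$.

Put $Q=U^-U^0$. Every element of $U$ factors uniquely according to $U=U^+Q$. The set $U_j^+Q$ is a subgroup, namely the one with Lie algebra $\mathfrak n\cap\dot c^j\mathfrak n$.

### 4.2. The diagonalizing series

We now construct $T\in U$ and $u_0\in U^0$, with coefficients in $\mathcal P$, such that

$$T_{1,0}^{-1}\,L\,T=\Lambda,\qquad \Lambda=\dot c\,u_0.\tag{4.4}$$

An analogous reduction, with a Frobenius map in place of $D_n$, is known from [9].

By (2.7), $L=u_1\dot cu_2$ with $u_1,u_2\in U$. The gauge transformation by $D_n^{-1}u_1$ brings $L$ to the form $\dot cu$ with $u\in U$.

For $g\in U^+$ write $ug=g'q$ with $g'\in U^+$, $q\in Q$, and put $\Psi(g)=D_n^{-1}(\dot cg'\dot c^{-1})$. If $g_1^{-1}g_2\in U_j^+$, then

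$$g_1'^{-1}g_2'=q_1(g_1^{-1}g_2)q_2^{-1}\in U_j^+Q\cap U^+=U_j^+,$$

and so $\Psi(g_1)^{-1}\Psi(g_2)\in U^+_{j+1}$. Each coefficient of the iterates $\Psi^j(1)$ therefore stabilizes after finitely many steps. The limit $g$ has coefficients in $\mathcal P$ and is fixed by $\Psi$, which means that $g_{1,0}^{-1}\dot cug=\dot cq$.

Now write $q=q_-u_0$ with $q_-\in U^-$, $u_0\in U^0$, and consider the map $w\mapsto q^{-1}\dot c^{-1}w_{1,0}\,\dot c\,u_0$ of $U^-$. Since $U^0$ normalizes each $U_j^-$, this map takes elements congruent modulo $U_j^-$ to elements congruent modulo $U_{j+1}^-$. Its fixed point is again found by iteration, and it satisfies $w_{1,0}^{-1}\dot cqw=\dot cu_0$. Thus $T=(D_n^{-1}u_1)\,g\,w$ satisfies (4.4).

We need the following property of $\Lambda$, for series $Y$ with coefficients in $\mathcal F$:

$$D_nY\equiv\Lambda Y\quad\Longrightarrow\quad[\nu,Y]=0.\tag{4.5}$$

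By (4.2), $\Lambda$ commutes with $\operatorname{ad}\nu$. A component $Y'$ of $Y$ with eigenvalue $j\ne0$ therefore satisfies $D_n^\eta Y'=\dot c^\eta u'Y'$ for some $u'\in U^0$. The operators $D_n$ and $u'$ preserve the top height of a series, whereas by (4.3) $\dot c^\eta$ changes it by $\tau j\ell\neq0$. Hence $Y'=0$.

The same $T$ diagonalizes $M$. Put $\tilde u=T^{-1}M^{-1}T_{0,1}\in U$. By (2.5) and (4.4), the series $Y=\tilde u\nu$ satisfies $D_nY\equiv\Lambda Y$, so it commutes with $\nu$. Write $\tilde u=u_+u_-u'$ with $u_\pm\in U^\pm$, $u'\in U^0$. If $u_+u_-\ne1$, the top term of $\tilde u\nu-\nu$ is $[Z,\nu]$ with $0\ne Z\in\mathfrak n^+\oplus\mathfrak n^-$, and this does not commute with $\nu$. So $\tilde u\in U^0$.

Consequently the resolvent $R=T\nu$ satisfies

$$D_nR=LR+K,\qquad D_mR=MR.\tag{4.6}$$

The first equation gives $\omega_1(LR)-\omega_1(R)=-\kappa_1$. By §2.3, *the coefficient of $f_1$ in $R$ is $-\kappa_1r^1$.*

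### 4.3. Conservation laws

For $k\ge1$ define $R_k$ by $R_k\equiv\lambda^kR$ and $\omega_1(R_k)=0$. Then (4.6) gives

$$D_nR_k=LR_k+\rho_kK,\qquad D_mR_k=MR_k+\sigma_kK,\tag{4.7}$$

where

$$\rho_k=-\omega_1(LR_k)/\kappa_1\in\mathcal P,\qquad \sigma_k=-\omega_1(MR_k)/\kappa_1\in\mathcal P[\mu^1,\dots,\mu^N].$$

Computing $D_nD_mR_k$ in two ways and using (2.5), we obtain the polynomial conservation laws

$$(D_m-1)\rho_k=(D_n-1)\sigma_k,\qquad k\ge1.\tag{4.8}$$

Their independence is proved in §5.4. The mirror symmetry gives the second series.

## 5. Higher symmetries

### 5.1. Construction

For a series $X$, let $X[n,m]$ be the solution of (2.3) in the adjoint representation with $X[0,0]=X$. We claim that

$$\partial_X\log t^i_{n,m}=\omega_i(X[n,m])\tag{5.1}$$

solves the linearization of (1.1).

Apply (2.9) to the four edges of the square. Both sides of (2.5) then have the logarithmic derivative $X[1,1]_+-L_{0,1}MX_+$, so (5.1) preserves (2.5). So does the solution of the linearized system that agrees with (5.1) at $t$, $t_{1,0}$, $t_{0,1}$. The difference $\partial'$ of these two variations moves only $t_{1,1}$, and it satisfies $\partial'L_{0,1}L_{0,1}^{-1}\equiv\partial'M_{1,0}M_{1,0}^{-1}$. The terms of height $-1$ give $\partial'\mu^i_{1,0}=0$, and hence $\partial'=0$.

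Thus $\partial_X$ is a derivation of $\mathcal F$. Put $\partial_k=\partial_{R_k}$. It preserves $\mathcal F_0$, because the right-hand sides of (5.1) lie in $\mathcal F_0$. By (4.7), conjugation by $D_n$ or $D_m$ changes $\partial_k$ by a multiple of $\partial_K$. The latter generates the scaling and vanishes on $\mathcal F_0$. Hence $\partial_k$ is a local symmetry. In the potential variables it is the evolutionary lattice

$$\partial_k\log r^i=G^i_k=(D_n-1)\,\omega_i(R_k)-\kappa_i\rho_k\in\mathcal P.\tag{5.2}$$

By (2.9), the symmetry $\partial=\partial_k$ satisfies

$$\partial L\,L^{-1}\equiv D_nB-LB,\qquad \partial M\,M^{-1}\equiv D_mB-MB\tag{5.3}$$

with $B=(R_k)_+$. By (2.6), the mirror symmetry $\bar\partial_k$ satisfies (5.3) with

$$B=\Gamma(\bar R_k)_++\bar\partial_k\Gamma\,\Gamma^{-1}\equiv(R'_k)_-,\qquad R'_k=\Gamma\bar R_k.$$

The series $R'_k$ is infinite in the positive direction, so $B$ is a finite sum in both cases.

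### 5.2. Commutativity

Let a local symmetry $\partial$ satisfy (5.3) with a finite $B$. Then $Z=\partial R-[B,R]$ satisfies $D_nZ\equiv LZ$, so $T^{-1}Z$ commutes with $\nu$ by (4.5). On the other hand,

$$T^{-1}Z=[\,T^{-1}(\partial T\,T^{-1}-B),\,\nu\,]$$

lies in the image of the diagonalizable operator $\operatorname{ad}\nu$. Hence $Z=0$. The same argument applies in the mirror gauge, and we get

$$\partial R_k\equiv[B,R_k],\qquad \partial R'_k\equiv[B,R'_k].$$

If $\partial,\partial'$ satisfy (5.3) with $B,B'$, their commutator satisfies it with $\partial B'-\partial'B-[B,B']$. For two members of one sequence this expression vanishes modulo $K$ by (2.10), since $[R_k,R_l]\equiv[R'_k,R'_l]\equiv0$. For $\partial_k$ and $\bar\partial_l$, with $X=R_k$ and $Y=R'_l$, it equals

$$[X_+,Y]_--[Y_-,X]_+-[X_+,Y_-]=[X_+,Y_-]_-+[X_+,Y_-]_+-[X_+,Y_-]=0.$$

So each commutator annihilates $L$ and $M$ in the adjoint representation.

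The coefficients of $e_1,\dots,e_N$ in $\partial L\,L^{-1}$ form a nondegenerate triangular system for the $\partial r^i$. The coefficient of $f_i$ in $\partial M\,M^{-1}$ is $\partial\mu^i$. Hence each commutator annihilates $r^i$ and $\mu^i$, and by the mirror symmetry also $\bar r^i$.

The field $\mathcal F_0$ is algebraic over the field generated by the shifts of these functions. This is because $\prod_j(t^j)^{a_{ij}}$ is a monomial in $\mu^i$ and the $\bar r^j$, and $A$ has rank $N-1$. Therefore all the $\partial_k$ and $\bar\partial_l$ commute.

### 5.3. Orders of the symmetries

Let $\partial=\sum_{j=1}^k\gamma_j\partial_j$ with constant $\gamma_j$ and $\gamma_k\ne0$. Its *order* is the least $S\ge0$ such that the $\partial r^i$ involve only $r_{s,0}$ with $|s|\le S$. Each $\operatorname{ad}e_i$ is nilpotent, so $L$ raises heights by at most some constant $C$. We show that

$$S\ge k\ell/C.\tag{5.4}$$

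We work modulo $K$, with $B\equiv(\sum_j\gamma_j\lambda^jR)_+$.

First, $B$ involves no $r_{s,0}$ with $s\ge S$. Otherwise take the lowest height at which this happens, and the largest such $s$ at that height. Then $r_{s+1,0}$ occurs in $D_nB$ at that height. It occurs there in no other term of the first equation (5.3), since $L$ does not lower heights. This is a contradiction.

The components of $R$ of height $\ge-k\ell$ are recovered from those of $B$ by triangular linear relations with constant coefficients. So they too involve no $r_{s,0}$ with $s\ge S$.

Let $\pi(j)$ be the largest $s$ such that $r_{s,0}$ occurs in a component of $R$ of height $\ge-j$. The coefficient of $f_1$ shows that $\pi(1)\ge0$. The equation $D_nR\equiv LR$ then gives $\pi(j+C)\ge\pi(j)+1$ for $j\ge1$. Hence $S>\pi(k\ell)\ge\lfloor(k\ell-1)/C\rfloor$, which is (5.4). In particular the $\partial_k$ are linearly independent.

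### 5.4. Independence of the conservation laws

We relate the densities to the symmetries through the variational derivatives

$$\mathcal E_i(\rho)=r^i\frac{\partial}{\partial r^i}\sum_sD_n^s\rho .$$

Let $\partial$ be any derivation of $\mathcal P$ commuting with $D_n$, and let $\sim$ denote equality modulo $(D_n-1)\mathcal P$. Put $J=\partial T\,T^{-1}$, so that $\partial R_k=[J,R_k]+\phi K$ with $\phi\in\mathcal P$. Differentiating (4.7) gives

$$\partial\rho_k\,K=[D_nR_k,Z]+(D_n-1)\phi\,K,\qquad Z=\partial L\,L^{-1}+LJ-D_nJ .$$

By (4.4), $T_{1,0}^{-1}Z=\partial\Lambda\,\Lambda^{-1}$. This lies in $\mathfrak n^0$, so it commutes with $\lambda^k\nu$ modulo $K$. Hence (4.1) gives $[D_nR_k,Z]=k(D_nR_k,Z)K$. Moreover $(D_nR_k,LJ-D_nJ)=(1-D_n)(R_k,J)\sim0$. Since $zL_i^{-1}\partial_zL_i=h_i+e_i/z$, we arrive at

$$\partial\rho_k\sim k\,(LR_k,\partial L\,L^{-1})=k\sum_i\big(L_{i-1}\cdots L_1R_k,\ h_i+e_i/r^i\big)\,\partial\log r^i .$$

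Evaluating the pairings by §2.3, we obtain

$$\mathcal E_i(\rho_k)=k\epsilon_i\Big(\sum_ja_{ij}\,\omega_j(R_k)+G^i_k+\sum_{j<i}a_{ij}G^j_k\Big).$$

By (5.2) and $\sum_ja_{ij}\kappa_j=0$, it follows that

$$(D_n-1)\mathcal E_i(\rho_k)=k\epsilon_i\Big(D_nG^i_k+\sum_{j<i}a_{ij}D_nG^j_k+G^i_k+\sum_{j>i}a_{ij}G^j_k\Big).\tag{5.5}$$

Suppose that $\rho=\sum\gamma_k\rho_k$ equals $(D_n-1)\psi$ plus a constant, with $\psi\in\mathcal F$. Then $\sum_{|s|\le l}D_n^s\rho$ equals $D_n^{l+1}\psi-D_n^{-l}\psi$ plus a constant. Take the $t_{0,s}$ and $r_{s,0}$ as generators of $\mathcal F$. For large $l$, the function $D_n^{l+1}\psi$ involves no $r_{s,0}$ with $s<0$, and $D_n^{-l}\psi$ involves none with $s\ge0$. So the mixed derivatives of the sum with respect to $r_{s,0}$ and $r_{s',0}$ vanish for $s<0\le s'$. By shift invariance, each $\mathcal E_i(\rho)$ depends on $r_{0,0}$ alone.

In (5.5) the matrices multiplying $D_nG_k$ and $G_k$ are unitriangular, apart from the factors $k\epsilon_i$. Comparing the largest and smallest shifts, we find that the functions $\sum_kk\gamma_kG^i_k$ also depend on $r_{0,0}$ alone. By (5.4), all $\gamma_k$ vanish. This completes the proof of (c).

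**Example 1.** The matrix $D_3^{(2)}$ of [11] has the rows $(2,-2,0)$, $(-1,2,-1)$, $(0,-2,2)$. Here $\kappa=(1,1,1)$, $\epsilon=(1,2,1)$, and the $\alpha_i(\nu)$ are $1,0,-1$. In the four-dimensional representation $\nu$ has two double eigenvalues, which accounts for the $2\times2$ blocks found in [11]. With $a=1$ and $(u,v,w)=(r^1,r^2,r^3)$, the symmetry found there has the first component

$$G^1=\frac wu+\frac{u}{w_{-2,0}}+\frac1{uw_{-1,0}}\Big(v+\frac{uw_{-1,0}}{v_{-1,0}}\Big)^2 .$$

Direct substitution shows that its three components satisfy (5.5) with $k=1$ and the density $-G^1$, in agreement with (5.2).

## 6. Systems corresponding to indefinite matrices

Let $A$ be indefinite. By [12, Theorem 4.3] there are positive integers $x_j$ such that $\tau_i=-\sum_ja_{ij}x_j>0$ for all $i$. Grade $\mathcal P$ by $\deg r^j_{s,0}=x_j$.

Call a Laurent polynomial *reduced* if it has no constant term and no two of its monomials are shifts of each other. A nonzero reduced polynomial is not a total difference, and its variational derivatives do not all vanish. Let $\rho$ be the density of a polynomial conservation law. Modulo $\mathbb C+(D_n-1)\mathcal P$ it equals a reduced polynomial $\rho^\circ$. Suppose that $\rho^\circ\ne0$.

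Fix $i$ and put

$$z=r^i,\qquad P=\prod_{j<i}(r^j)^{-a_{ij}},\qquad P'=\prod_{j>i}(r^j)^{-a_{ij}},\qquad \Pi=P'D_nP.$$

Set $r^j_{0,1}=r^j$ and $\mu^j=0$ for $j\ne i$, and set $r^i_{0,1}=\zeta$, $\mu^i=(z-\zeta)/P$. These values satisfy (2.4) and all its shifts in $n$, provided that

$$D_n\zeta+\Pi/\zeta=D_nz+\Pi/z.\tag{6.1}$$

We have $\deg(\Pi/z)=x_i+\tau_i>\deg z$. So (6.1) is solved recursively by a series in decreasing degrees with leading term $D_n^{-1}(\Pi/z)$. It is also solved by a series in increasing degrees with leading term $\Pi/D_nz$.

Let $\Theta$ be the substitution $r^i_{s,0}\mapsto D_n^s\zeta$ for either series. Such substitutions define the Weyl group action on $q$-characters in [5]. The conservation law is an identity in the independent variables $r_{s,0},\mu$, and solving (2.4) requires inverting only the $r^j_{s,0}$ and $r^j_{s,1}$. We may therefore insert the above values into it. It follows that every homogeneous part of $\Theta\rho^\circ-\rho^\circ$ is a total difference.

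Take a monomial of degree $d$ in which the shifts of $r^i$ have total exponent $n_i$. Its image under $\Theta$ has a leading monomial of degree $d+n_i\tau_i$. Passing to this leading monomial is a bijection of monomials that commutes with $D_n$. Hence the leading homogeneous part of $\Theta\rho^\circ$ is reduced, and its degree must occur in $\rho^\circ$.

Let $d_+$ and $d_-$ be the largest and smallest degrees in $\rho^\circ$. For a monomial of degree $d_+$, the decreasing series gives $n_i\le0$ for all $i$, so $d_+=\sum n_ix_i\le0$. Likewise the increasing series gives $d_-\ge0$. Thus $\rho^\circ$ is homogeneous.

Finally, compare the terms linear in $\mu^i$ in the conservation law. By (2.4), to first order in $\mu$ we have $D_n(\mu^if)=\mu^i\mathcal Df$ for $f\in\mathcal P$, where $\mathcal D=PP'z^{-2}D_n$. Summation by parts gives

$$Pz^{-1}\mathcal E_i(\rho^\circ)\in(\mathcal D-1)\mathcal P.$$

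The left side is homogeneous. No nonzero element of $(\mathcal D-1)\mathcal P$ is homogeneous, because $\mathcal D$ is injective and raises degrees by $\tau_i>0$. So $\mathcal E_i(\rho^\circ)=0$ for all $i$. This contradiction proves (d).

## 7. Conclusions

The quad systems (1.1) have the uniform Lax pair (2.3), and their behaviour follows the classification of generalized Cartan matrices. Finite matrices give Darboux integrable systems with the explicit integrals (3.1). Affine matrices give systems without integrals, but with the conservation laws (4.8) and the commuting symmetries (5.2) in both directions. This confirms the conjecture of [8] and extends the results of [10, 11] to all affine algebras and all orders of the hierarchy.

Two questions are left open. We have not classified all local conservation laws and symmetries in the affine case. For indefinite matrices we have excluded only integrals and polynomial conservation laws.

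## References

1. V. Dlab and C.M. Ringel, Indecomposable representations of graphs and algebras, *Mem. Amer. Math. Soc.* **173** (1976).
2. V.G. Drinfeld and V.V. Sokolov, Lie algebras and equations of Korteweg–de Vries type, *J. Sov. Math.* **30** (1985) 1975–2036.
3. B. Feigin and E. Frenkel, Kac–Moody groups and integrability of soliton equations, *Invent. Math.* **120** (1995) 379–408.
4. S. Fomin and A. Zelevinsky, Double Bruhat cells and total positivity, *J. Amer. Math. Soc.* **12** (1999) 335–380.
5. E. Frenkel and D. Hernandez, Weyl group symmetry of $q$-characters, arXiv:2211.09779.
6. E. Frenkel, P. Koroteev, D.S. Sage and A.M. Zeitlin, $q$-Opers, $QQ$-systems, and Bethe Ansatz, arXiv:2002.07344.
7. E. Frenkel and N. Reshetikhin, The $q$-characters of representations of quantum affine algebras and deformations of $W$-algebras, arXiv:math/9810055.
8. R. Garifullin, I. Habibullin and M. Yangubaeva, Affine and finite Lie algebras and integrable Toda field equations on discrete space-time, *SIGMA* **8** (2012) 062.
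9. U. Görtz, T.J. Haines, R.E. Kottwitz and D.C. Reuman, Affine Deligne–Lusztig varieties in affine flag varieties, *Compos. Math.* **146** (2010) 1339–1382.
10. I.T. Habibullin and A.R. Khakimova, Discrete exponential type systems on a quad graph, corresponding to the affine Lie algebras $A^{(1)}_{N-1}$, arXiv:1901.03486.
11. I.T. Habibullin and A.R. Khakimova, Integrable boundary conditions for the Hirota–Miwa equation and Lie algebras, arXiv:1906.06063.
12. V.G. Kac, *Infinite Dimensional Lie Algebras*, 3rd ed. (Cambridge University Press, 1990).
13. M.A. Semenov-Tian-Shansky and A.V. Sevostyanov, Drinfeld–Sokolov reduction for difference operators and deformations of $W$-algebras II, *Commun. Math. Phys.* **192** (1998) 631–647.
14. A.B. Shabat and R.I. Yamilov, Exponential systems of type I and Cartan matrices, preprint, Ufa (1981).
15. S.V. Smirnov, On Darboux integrability of discrete 2D Toda lattices, arXiv:1410.0319; *Theor. Math. Phys.* **182** (2015) 189–210.
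16. S.V. Smirnov, Integral preserving discretization of 2D Toda lattices, arXiv:2306.01632.
17. D.E. Speyer, Powers of Coxeter elements in infinite groups are reduced, *Proc. Amer. Math. Soc.* **137** (2009) 1295–1302.
18. H. Williams, Q-systems, factorization dynamics, and the twist automorphism, arXiv:1310.6624.
19. *Screening operators and Lie algebra symmetry of $q$-characters*, preprint, arXiv:2612.29346 (2026).
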